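# A potential function for link diagrams in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a link diagram with $n$ crossings and any $N\ge2$ we write down a function $W$, the sum of $8n\binom{N+1}{3}$ dilogarithms and a quadratic form. Its non-degenerate critical points give $\mathrm{SL}_N(\mathbb C)$-representations of the link group, and every representation occurs. Its critical values give the Cheeger–Chern–Simons invariant of every $\mathrm{SL}_N(\mathbb C)$- or $\mathrm{PGL}_N(\mathbb C)$-representation of every Dehn filling, provided the representation is unipotent at the unfilled cusps. This extends Yoon's results from $N=2$ to all $N$ and removes his hypothesis on meridians.

## 1. Introduction

Let $L=L_1\cup\dots\cup L_h\subset S^3$ be an oriented link with exterior $M$. Let $\mu_i$ and $\lambda_i$ be the right-handed meridian and the preferred longitude of $L_i$.

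**Known results for diagrams.** Extending work of Cho and Murakami [CM, C], Yoon [Y1] attached a potential function to a diagram of $L$ and proved three theorems.

1. Its non-degenerate critical points give $\mathrm{PSL}_2(\mathbb C)$-representations of $\pi_1M$.
2. A representation $\rho$ occurs if it lifts to $\mathrm{SL}_2(\mathbb C)$ and $\rho(\mu_i)\ne\pm I$ for all $i$.
3. If such a $\rho$ factors through a Dehn filling and is parabolic at the unfilled cusps, a corrected critical value equals $\mathrm i(\mathrm{Vol}+\mathrm i\,\mathrm{CS})$ modulo $\pi^2$.

McPhail-Snyder [M1] gave a surgery formula modulo $2\pi^2$ for all $\mathrm{SL}_2(\mathbb C)$-representations, by allowing degenerate tetrahedra; see [M3] for tangles and quantization. In [M2] he determined which representations are non-degenerate critical points of the four-term potential. Hang [Ha] showed that every hyperbolic knot has a diagram for which the complete holonomy is one of them. All of this concerns $N=2$.

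**Known results in higher rank.** Garoufalidis, Thurston and Zickert [GTZ] compute the invariant of boundary-unipotent representations in $\mathrm{SL}_N(\mathbb C)$ and $\mathrm{SL}_N(\mathbb C)/\{\pm I\}$ from a triangulation of the manifold itself. Zickert [Z2] extends their coordinates to arbitrary peripheral eigenvalues and computes the Dehn invariant.

**What is new.** We prove all three of Yoon's statements for a new potential, for every $N$, with no condition on meridians. To my knowledge, no such potential or surgery formula was known for any $N\ge3$. The formula covers $\mathrm{PGL}_N(\mathbb C)$-representations of closed manifolds that do not lift. It holds at every non-degenerate critical point inducing the representation, and it gives the invariant to its full precision, which is modulo $4\pi^2$ for $\mathrm{SL}_N(\mathbb C)$.

For $N=2$ our function has eight dilogarithms per crossing, where Yoon's has five. Some change is unavoidable. His triangulation has tetrahedra with two vertices related by a meridian, and these degenerate when $\rho(\mu_i)=\pm I$.

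We use the Ptolemy coordinates of [FG, GTZ], with peripheral multipliers as in [Z2, Y2], and we add finite vertices to obtain genericity as in [GTZ]. The two main steps are Proposition 5, which identifies all critical points, and Lemma 8, which evaluates the contribution of a filling.

## 2. The potential and the theorem

Put $G=\mathrm{SL}_N(\mathbb C)$. Let $B\supset U$ be its upper triangular and upper unitriangular subgroups. Let $\mathfrak t=\{a\in\mathbb C^N:\sum a_c=0\}$, and write
$$a\cdot b=\sum_c a_cb_c,\qquad a^{[c]}=a_1+\dots+a_c,\qquad e^a=\operatorname{diag}(e^{a_c}).$$

### Arrays

Let $I_m$ be the set of $t=(t_0,t_1,t_2,t_3)\in\mathbb Z_{\ge0}^4$ with sum $m$. An *array* is a function $x:I_N\to\mathbb C$ vanishing at the four points $Ne_j$. Its *face* $\partial_jx$ is its restriction to $t_j=0$, with the remaining indices kept in order. For $s\in I_{N-2}$, abbreviate $s+e_j+e_k$ to $s+jk$, and set
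$$Z_s=x_{s+03}+x_{s+12}-x_{s+02}-x_{s+13},\qquad Z'_s=x_{s+01}+x_{s+23}-x_{s+02}-x_{s+13}.$$

### Variables

Fix a connected diagram of $L$ in $S^2$ with $n$ crossings. As in [Y1], assume that each component passes over at least once and under at least once.

A *segment* is an edge of the diagram, and a *passage* is one of the two strands through a crossing. A *chamber* is a segment together with one of its ends and one of its sides. There are $8n$ chambers. Each corner of a region contains two of them. Each passage has four, labelled incoming or outgoing, and left or right. Put $\epsilon_\tau=+1$ for the out-left and in-right chambers, and $\epsilon_\tau=-1$ for the others.

Take an array $x^\tau$ for each chamber, a vector $u_i\in\mathfrak t$ for each component, and a vector $b_\sigma\in\mathfrak t$ for each passage. Let $\mathcal X$ be the vector space of such data satisfying
$$x^{\tau'}_t=x^\tau_t+a^{[t_2]}\qquad\text{whenever }t_j=0\tag{1}$$
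for each of the following pairs of neighbouring chambers.

| $\tau\to\tau'$ | face $j$ | shift $a$ |
|---|---|---|
| the two ends of a segment, on the same side | 3 | $0$ |
| the two chambers of a corner | 2 | $0$ |
| over-passage of $L_i$, right to left | 0 | $u_i$ |
| over-passage $\sigma$, incoming to outgoing | 1 | $b_\sigma$ |
| under-passage, right to left | 1 | $0$ |
| under-passage $\sigma$, incoming to outgoing | 0 | $b_\sigma$ |

Relations (1) divide the entries $x^\tau_t$ with $t\ne Ne_j$ into classes. Choose one entry from each class. Together with the numbers $b_\sigma^{[c]}$, $1\le c<N$, these are the *inner coordinates*. The $u_i^{[c]}$, $1\le c<N$, are the *meridian coordinates*. We check in §3 that the two kinds together are linear coordinates on $\mathcal X$. Put
$$v_i=\sum_{\sigma\subset L_i}b_\sigma-\operatorname{wr}(L_i)\,u_i,$$
where $\operatorname{wr}(L_i)$ is the sum of the signs of the self-crossings of $L_i$.

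### The potential

Define
$$W=\sum_\tau\epsilon_\tau\sum_{s\in I_{N-2}}\Big(\operatorname{Li}_2(e^{Z^\tau_s})+\tfrac12Z^\tau_sZ'^\tau_s\Big)-\tfrac12\sum_iu_i\cdot v_i,\qquad \widehat W=W-\sum_\xi\xi\,\frac{\partial W}{\partial\xi}.$$
The last sum is over all coordinates. We use the principal branches of $\operatorname{Li}_2(z)$ and $\log(1-z)$. At points of $(1,\infty)$ we continue both from below.

A point is *non-degenerate* if $e^{Z^\tau_s}\ne1$ for all $\tau,s$. Such a point is *critical* if $\exp(\partial W/\partial\xi)=1$ for every inner coordinate $\xi$. These are Yoon's definitions, written in logarithmic variables. By (4) below, the critical equations are rational in the exponentials of the coordinates.

### Fillings and the invariant

Fill any subset of the components along slopes $\gamma_i=p_i\mu_i+q_i\lambda_i$, and call the result $M_\kappa$. For each filled component choose $\delta_i=p_i'\mu_i+q_i'\lambda_i$ with $p_iq_i'-q_ip_i'=1$, and put
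$$w_i=p_iu_i+q_iv_i,\qquad w_i'=p_i'u_i+q_i'v_i.$$

All group homology is that of discrete groups. Let $\hat c:H_3(G)\to\mathbb C/4\pi^2\mathbb Z$ be the Cheeger–Chern–Simons class, normalized as in [GTZ], so that $\hat c=\mathrm i(\mathrm{Vol}+\mathrm i\,\mathrm{CS})$.

Let $H$ be $G$ or $\mathrm{PGL}_N(\mathbb C)$. Let $m$ be the least positive integer for which $mc_2$ comes from an integral characteristic class of $H$-bundles, and put $\Lambda_H=\frac{4\pi^2}{m}\mathbb Z$. The construction of [CS] gives $\hat c:H_3(H)\to\mathbb C/\Lambda_H$, compatible with $\hat c$ on $H_3(G)$. For $H=G$ we have $m=1$. For $\mathrm{PGL}_N$, the adjoint representation shows that $m$ divides $2N$. For $\mathrm{PGL}_2$ we have $\Lambda_H=\pi^2\mathbb Z$.

If $M_\kappa$ is closed, put $\hat c(\bar\rho)=\hat c(\bar\rho_*[M_\kappa])$. The case with cusps is defined in §5.1, in agreement with [Z1, GTZ].

**Theorem.** Let $N\ge2$.

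**(A)** Every non-degenerate critical point $x$ determines a representation $\rho_x:\pi_1M\to G$ up to conjugacy. The matrices $\rho_x(\mu_i)$ and $\rho_x(\lambda_i)$ are simultaneously conjugate to elements of $B$ with diagonals $e^{u_i}$ and $e^{v_i}$. Moreover,
$$\exp\big(\partial W/\partial u_i^{[c]}\big)=e^{v_{i,c+1}-v_{i,c}}.$$

**(B)** Every representation $\pi_1M\to G$ is conjugate to some $\rho_x$.

**(C)** Let $\bar\rho:\pi_1M_\kappa\to H$ be any representation that is unipotent on the unfilled boundary tori. Then some $\rho_x$ induces $\bar\rho$. For every non-degenerate critical point $x$ with this property,
$$\hat c(\bar\rho)\equiv\widehat W(x)-\frac12\sum_{i\ \mathrm{filled}}\big(u_i\cdot v_i+w_i\cdot w_i'\big)\pmod{\Lambda_H}.$$

To compare with [Y1], take $N=2$, $u_i=(\log m_i,-\log m_i)$, $q_i\neq0$ and $w_i=0$. The correction for $L_i$ becomes $+\frac{p_i}{q_i}(\log m_i)^2$, as in Yoon's Theorem 1.3.

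Every closed connected oriented 3-manifold is some $M_\kappa$. So (C) computes the invariant of every flat $H$-bundle on every such manifold from a surgery diagram.

## 3. The differential of $W$

### The triangulation

We start from the standard triangulation in [We, §3]. It triangulates $S^3$ with each component of $L$ collapsed to an ideal vertex, and it has one tetrahedron per corner of the diagram. This tetrahedron is the join of two edges. One runs from the upper pole to the lower pole through the region. The other joins the two strands at the crossing.

Bisect the latter edge. We obtain one tetrahedron per chamber, with vertices ordered as follows:
$$0=\text{upper pole},\quad1=\text{lower pole},\quad2=\text{ideal vertex},\quad3=\text{new midpoint}.$$
The face pairings preserve this order and are those in the table. In particular, one goes beneath an over-strand through face 0 and above an under-strand through face 1. The orientation sign of the tetrahedron $\tau$ is $\epsilon_\tau$. Indeed, an out-left chamber is modelled on the positively oriented simplex $(1,1,1),(1,1,-1),(1,0,0),(0,0,0)$, and paired chambers have opposite signs.

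The shifts sum to zero around each edge containing vertex 2. The circuit around an edge 23 goes around a passage. The circuit around an edge 02 goes along one side of an over-arc and back along the other. The circuit around an edge 12 does the same for an under-arc. In each case every shift is cancelled by its opposite.

Shifts do not affect entries with $t_2=0$. So relations (1) are consistent, and the coordinates in §2 are free. Their integer points are exactly the points of $\mathcal X$ with all entries integral.

The link of the $i$-th ideal vertex is a torus $T_i$, with one triangle for each chamber of $L_i$. Summing shifts along dual loops defines a homomorphism $a:\pi_1T_i\to\mathfrak t$.

Choose a segment $e$ of $L_i$ running from an under-passage to an over-passage. The loop through its four chambers that goes beneath the over-strand from right to left is $\mu_i$. The loop along the left side of $L_i$ is the blackboard longitude $\lambda_i+\operatorname{wr}(L_i)\mu_i$. Hence
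$$a(\mu_i)=u_i,\qquad a(\lambda_i)=v_i.\tag{2}$$

### Two identities

Regard the entries of arrays as linear forms. For a face $y$ and $s\in\mathbb Z_{\ge0}^3$ with sum $N-2$, put $(p,q,r)=(y_{s+01},y_{s+02},y_{s+12})$. Define
$$\omega(y)=\sum_s(q-p)\wedge(r-p),\qquad\psi(y)=\sum_s(pq+qr+rp+q).$$
The wedge identities below are additive versions of known ones [NZ, FG, BFG, DGG, Z2]. We prove them in the exact form needed.

**Lemma 1.** For one array,
$$\sum_sZ_s\wedge Z_s'=\sum_{j=0}^3(-1)^{j+1}\omega(\partial_jx).$$
For an integer array $k$,
$$\sum_sZ_s(k)Z_s'(k)\equiv\sum_{j=0}^3\psi(\partial_jk)\pmod2.$$

*Proof.* Expansion gives
$$Z_s\wedge Z_s'=\sum x_{s+ab}\wedge x_{s+ac},$$
summed over the twelve even permutations $(a,b,c,d)$ of $(0,1,2,3)$. If $s_d>0$, this term cancels the term for $s+e_a-e_d$ and the permutation $(d,c,b,a)$. For fixed $d$, the terms with $s_d=0$ sum to $(-1)^{d+1}\omega(\partial_dx)$.

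Modulo 2, $Z_s(k)Z'_s(k)$ is the sum of the corresponding twelve products and $k_{s+02}+k_{s+13}$. The products cancel as before, leaving the quadratic parts of the $\psi(\partial_jk)$. On both sides, the linear terms reduce modulo 2 to the sum of the $k_t$ over the interiors of the four faces and of the edges 02 and 13. ∎

For $\mathfrak t$-valued forms write $u\wedge v=\sum_{c=1}^Nu_c\wedge v_c$.

**Lemma 2.** Consider arrays on the chambers of $L_i$ satisfying (1) for faces 0, 1 and 3. Then
$$\sum_{\tau}\epsilon_\tau\sum_sZ_s^\tau\wedge Z_s'^\tau=u_i\wedge v_i-\sum_\tau\epsilon_\tau\,\omega(\partial_2x^\tau).$$

*Proof.* Apply Lemma 1. The faces 3 cancel, so we must sum $\epsilon_\tau\big(\omega(\partial_1x^\tau)-\omega(\partial_0x^\tau)\big)$. Write $u=u_i$, $\bar a=(a^{[c]})_c$ and $\langle a,y\rangle=\sum_{c=1}^{N-1}a_c\wedge y_c$. In each chamber put
$$P_c=x_{(N-c,0,c,0)},\qquad Q_c=x_{(0,N-c,c,0)},\qquad X_c=x_{(0,0,c,N-c)}.$$

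On faces 0 and 1, the middle index is $t_2$. Suppose the middle entry of $s$ is $c-1$. A shift by $a$ then changes $q-p$ by $-a_c$ and leaves $r-p$ unchanged. The sum of $p-r$ over these $s$ telescopes. Thus the shift changes $\omega(\partial_0x)$ by $\langle a,Q-X\rangle$ and changes $\omega(\partial_1x)$ by $\langle a,P-X\rangle$.

On every segment,
$$P^{\rm left}=P^{\rm right},\qquad Q^{\rm left}=Q^{\rm right}+\bar u.$$
The first equality holds at under-passages and propagates along segments and through over-passages. The second holds at over-passages and propagates along segments and through under-passages.

Consider a passage $\sigma$. Put $b=b_\sigma$, and let $Q^{\rm in},Q^{\rm out}$ be the values on its right side. If $\sigma$ is an over-passage, its faces 0 contribute $\langle u,Q^{\rm in}-Q^{\rm out}+\bar b\rangle$ and its faces 1 contribute $-\langle b,\bar u\rangle$. If $\sigma$ is an under-passage, its faces 1 cancel, its faces 0 contribute $-\langle b,\bar u\rangle$, and $Q^{\rm out}=Q^{\rm in}+\bar b$. In both cases the contribution is
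$$\langle u,Q^{\rm in}-Q^{\rm out}\rangle+\langle u,\bar b\rangle-\langle b,\bar u\rangle.$$
The first term telescopes to zero around $L_i$. The other two sum to $u\wedge b$, since $\sum u_c=\sum b_c=0$. Finally, $\sum_\sigma u\wedge b_\sigma=u\wedge v_i$ because $u\wedge u=0$. ∎

On $\mathcal X$ the faces 2 cancel as well. Therefore
$$\sum_{\tau,s}\epsilon_\tau\big(Z^\tau_s\,dZ'^\tau_s-Z'^\tau_s\,dZ^\tau_s\big)=\sum_i(u_i\cdot dv_i-v_i\cdot du_i).\tag{3}$$
Differentiating $W$ and using (3) gives
$$dW=\sum_{\tau,s}\epsilon_\tau E^\tau_s\,dZ^\tau_s-\sum_iv_i\cdot du_i,\qquad E^\tau_s:=Z'^\tau_s-\log(1-e^{Z^\tau_s}).\tag{4}$$

## 4. Critical points

An *affine flag* is a coset $gU\in G/U$. For a tuple $(g_jU)$ and nonnegative weights $t_j$ with sum $N$, let $\Delta_t$ be the determinant formed from the first $t_j$ columns of each $g_j$, in order. The tuple is *generic* if all these minors are nonzero. We use the following standard result [FG, GTZ, GGZ].

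**Fact 3.** A generic pair of affine flags has trivial stabilizer in $G$. The minors identify $G$-orbits of generic triples with systems of nonzero numbers $\Delta_t$ such that $\Delta_{Ne_j}=1$. They identify $G$-orbits of generic quadruples with such systems satisfying
$$\Delta_{s+03}\Delta_{s+12}+\Delta_{s+01}\Delta_{s+23}=\Delta_{s+02}\Delta_{s+13}\qquad(s\in I_{N-2}).$$

Call an array *Ptolemy* if $e^{Z_s}+e^{Z'_s}=1$ for all $s$. Call $x\in\mathcal X$ a *Ptolemy point* if all its arrays are Ptolemy. A Ptolemy point is non-degenerate. It is critical by (4), since every $E^\tau_s$ lies in $2\pi\mathrm i\mathbb Z$.

**Proposition 4.** A Ptolemy point determines a representation $\pi_1M\to G$ up to conjugacy, with the peripheral diagonals stated in (A). Every representation arises in this way.

*Proof.* By Fact 3, the numbers $e^{x^\tau_t}$ are the minors of a generic quadruple, unique up to $G$. By (1), the triples on two paired faces differ by a unique element of $G$, once the flag at vertex 2 has been multiplied on the right by $e^a$. Around an edge, the product of these elements fixes a generic pair, so it is the identity. They therefore define a representation $\rho$ of the fundamental group of the dual 2-skeleton, which is $\pi_1M$.

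On the universal cover we obtain equivariant affine flags at the finite vertices. We also obtain an affine flag $F_{\tilde\tau}$ at the ideal vertex of each tetrahedron $\tilde\tau$. For $\gamma$ in the corresponding peripheral group,
$$\rho(\gamma)F_{\tilde\tau}=F_{\gamma\tilde\tau}=F_{\tilde\tau}e^{a(\gamma)}.\tag{5}$$
Together with (2), this gives the peripheral diagonals.

Conversely, let $\rho$ be given. Commuting matrices can be simultaneously triangularized, so choose $g_i\in G$ with $g_i^{-1}\rho(\pi_1T_i)g_i\subset B$. Choose logarithms $u_i,v_i\in\mathfrak t$ of the diagonals, and choose vectors $b_\sigma$ giving these $v_i$.

Put $F_{\tilde\tau}=g_iU$ in one tetrahedron at the $i$-th cusp. Transport this flag by the shifts and extend equivariantly. This is consistent because (5) holds for $g_iU$.

Now assign flags equivariantly to the finite vertices, on which $\pi_1M$ acts freely. The three finite vertices of any tetrahedron lie in distinct orbits. So genericity of that tetrahedron is a nonempty Zariski-open condition on the choices, whatever $\rho$ is. Choose flags making all $8n$ tetrahedra generic. Take a logarithm of one minor in each class, and extend by (1). The result is a Ptolemy point with holonomy $\rho$. ∎

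Critical points need not be Ptolemy points, because $W$ has a translation symmetry. Choose arbitrary complex numbers $\alpha^r(a,b)$ for each region $r$ and $\beta^\sigma(a,b)$ for each passage $\sigma$, where $a,b\ge0$ and $a+b\le N-2$. For a chamber $\tau$ in region $r$ and at passage $\sigma$, put
$$k^\tau_t=\sum_{a<t_0,\ b<t_1}\alpha^r(a,b)+\sum_{a<t_2,\ b<t_3}\beta^\sigma(a,b).$$
On faces 0 and 1, the first sum vanishes and paired chambers have the same passage. On faces 2 and 3, the second sum vanishes and paired chambers have the same region. So these arrays, with all shifts zero, form a subspace $K\subset\mathcal X$. Directly from the definitions,
$$Z^\tau_s(k)=0,\qquad Z'^\tau_s(k)=\alpha^r(s_0,s_1)+\beta^\sigma(s_2,s_3).\tag{6}$$
By (4), $dW$ vanishes on $K$. Hence $W$, $dW$ and $\widehat W$ are invariant under translation by $K$.

**Proposition 5.** The non-degenerate critical points are exactly the $K$-translates of Ptolemy points. Two Ptolemy points differing by an element of $K$ give conjugate representations.

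*Proof.* Translates of Ptolemy points are non-degenerate and critical, by (6) and the invariance of $dW$. Conversely, let $x$ be non-degenerate and critical. Regard $E^\tau_s$ as an element of $\mathbb A=\mathbb C/2\pi\mathrm i\mathbb Z$. By (4),
$$\sum_{\tau,s}\epsilon_\tau E^\tau_sZ^\tau_s(k)=0\quad\text{for every integer point $k\in\mathcal X$ with all }u_i(k)=0.\tag{7}$$
By (6), it suffices to write $E^\tau_s=\alpha^r(s_0,s_1)+\beta^\sigma(s_2,s_3)$ in $\mathbb A$. We do this separately on each level $s_0+s_1=j$, where $0\le j\le N-2$.

*Step 1: a surface.* Use barycentric coordinates with sum $N$ on each tetrahedron. The slices $t_0+t_1=j+1$ glue to a closed connected surface $S$. It is tiled by unit squares, one for each $(\tau,s)$ of level $j$. The corners of this square are the four points occurring in $Z^\tau_s$.

Removing the closed edges of types 01 and 23 from the triangulation leaves $S\times(0,1)$. Consequently, $H_1(M)$ is the quotient of $H_1(S)$ by the loops encircling these edges.

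View $E$ as a function on the vertices of the dual cell structure of $S$. Call a dual edge *horizontal* if it crosses a side on which $t_0$ is constant, and *vertical* otherwise. Each horizontal cycle has fixed $(s_2,s_3)$ and runs through the chambers of one passage, encircling an edge 23. Each vertical cycle has fixed $(s_0,s_1)$ and runs through the chambers of one region, encircling an edge 01.

Define an $\mathbb A$-valued 1-cochain $\theta$ to be the coboundary of $E$ on horizontal edges and zero on vertical edges.

*Step 2: $\theta$ defines a class on $M$.* A vertex of the tiling is a class of entries. Apply (7) to the indicator function $k$ of this class. Around the vertex, the coefficients $\epsilon_\tau Z^\tau_s(k)=\pm1$ alternate, and the dual edges alternate between horizontal and vertical. Thus (7) says that $\theta$ sums to zero around the vertex, so $\theta$ is a cocycle. By construction it sums to zero on all horizontal and vertical cycles. Its class therefore comes from $\operatorname{Hom}(H_1(M),\mathbb A)$.

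*Step 3: the class vanishes.* Take a segment $e$ of $L_i$ from an under-passage to an over-passage $\sigma$. Put
$$c=N-1-j,\qquad t^*=(j+1,0,c,0),\qquad s^*=(j,0,c-1,0).$$
Define $k$ as follows.

- In all four chambers of $e$, put $k_{t^*}=1$.
- In the two chambers of $e$ at $\sigma$, also put $k_t=1$ whenever $t_2=c$ and $t_3>0$.
- Put $b_\sigma^{[c]}=-1$, and set all remaining entries and shift coordinates to zero.

Relations (1) hold. In particular, on face 1 of the incoming chambers at $\sigma$, $k$ is the indicator of $t_2=c$, and the shift cancels it.

On any level other than $j$, each array of $k$ restricts on the corresponding slice to a function of $t_2$ alone. So $Z_s(k)=0$ there. On level $j$, the only nonzero values are $Z_{s^*}(k)=-1$ in the four chambers of $e$.

Hence (7) says that the alternating sum of $E_{s^*}$ over these four chambers vanishes. The four squares form a dual loop crossing faces $0,3,1,3$. By §3, this loop is the meridian $\mu_i$, and the value of $\theta$ on it is this alternating sum up to sign. Meridians generate $H_1(M)$, so $\theta$ is exact.

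*Step 4: conclusion.* Write $\theta$ as the coboundary of a function $\alpha$. Then $\alpha$ is constant on vertical cycles, and $\beta=E-\alpha$ is constant on horizontal cycles. This is the required decomposition. Lift $\alpha$ and $\beta$ to $\mathbb C$, and let $k\in K$ be the resulting vector. Then $x-k$ is a Ptolemy point.

For the last assertion, suppose two Ptolemy points differ by $k\in K$. Then $\alpha+\beta=0$ in $\mathbb A$ on every square. Since each surface $S$ is connected, there are constants $\kappa_j$ with
$$\alpha^r(a,b)\equiv\kappa_{a+b},\qquad\beta^\sigma(a,b)\equiv-\kappa_{N-2-a-b}.$$
Choose $\Phi$ with $\Phi(0)=\Phi(N)=0$ and $\Phi(j+2)-2\Phi(j+1)+\Phi(j)=\kappa_j$. Telescoping gives
$$k^\tau_t\equiv-\Phi(t_0)-\Phi(t_1)+\Phi(N-t_2)+\Phi(N-t_3)\pmod{2\pi\mathrm i}.$$
Adding $k$ therefore multiplies the flags with each vertex label on the right by a fixed diagonal matrix. This does not change the face-pairing matrices. ∎

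Propositions 4 and 5 define $\rho_x$ and prove (B). The derivative formula in (A) follows from (4) at a Ptolemy point, since $v\cdot du=\sum_c(v_c-v_{c+1})\,du^{[c]}$. This proves (A).

## 5. Critical values

### 5.1 Lifting and the fundamental class

Let $J=\ker(G\to H)$. It is cyclic of order $\nu\in\{1,N\}$.

**Lemma 6.** A representation $\pi_1M\to\mathrm{PGL}_N(\mathbb C)$ lifts to $G$ if and only if each peripheral subgroup fixes a complete flag.

*Proof.* If it lifts, the commuting peripheral matrices fix a flag. Conversely, the lifting obstruction lies in $H^2(M;\mathbb Z/N)$. This group injects into $H^2(\partial M;\mathbb Z/N)$, because $H_1(M)$ is free and the boundary tori generate $H_2(M)$. On each torus, the obstruction is the commutator of lifts of the images of $\mu_i$ and $\lambda_i$. If these fix a flag, their commutator is both scalar and unipotent, hence trivial. ∎

The peripheral images in (C) are cyclic or unipotent, so they fix flags. Lemma 6 and (B) prove the existence statement in (C).

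To treat cusps, let $d\in G$ be a diagonal matrix with $d_{cc}/d_{c+1,c+1}=2$ for all $c$, and put $\Gamma_\infty=U\rtimes\langle d\rangle$. The quotients of the lower central series of $U$ are $\mathbb Q$-vector spaces on which $d$ acts by positive powers of 2. By the Hochschild–Serre spectral sequence, each $H_j(U)$ with $j\ge1$ has a finite filtration with quotients of the same kind. So $d-1$ is invertible on $H_j(U)$. By the Wang sequence, $\Gamma_\infty\to\mathbb Z$ is a homology isomorphism.

At each unfilled torus, choose a conjugation of its holonomy into $U$. Attach a $K(\Gamma_\infty,1)$ to $M_\kappa$ by the mapping cylinder of the resulting map. Since $H_2(\Gamma_\infty)=H_3(\Gamma_\infty)=0$, the third homology of the space obtained is $H_3(M_\kappa,\partial M_\kappa)=\mathbb Z$. Its generator gives a class $[\bar\rho]\in H_3(H)$. Define $\hat c(\bar\rho)=\hat c([\bar\rho])$. We show in §5.4 that this is independent of the conjugations.

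This agrees with the invariants of [Z1, GTZ] for $H=G$ and $H=\mathrm{PGL}_2(\mathbb C)$. Those invariants evaluate an extension of $\hat c$ to $H_3(H,U)$ on the relative fundamental class. The extension is invariant under conjugation by $d$, which only rescales the affine flags. The image of $[\bar\rho]$ differs from the relative fundamental class by classes coming from
$$H_3(\Gamma_\infty,U)\cong H_2(U)=(d-1)H_2(U),$$
and any $d$-invariant homomorphism kills these.

### 5.2 The Rogers dilogarithm

For $e^Z+e^{Z'}=1$, put
$$R(Z,Z')=\operatorname{Li}_2(e^Z)+Z\log(1-e^Z)-\tfrac12ZZ'-\tfrac{\pi^2}{6}.$$
This is the extended Rogers dilogarithm [N, GZ]. It is holomorphic with values in $\mathbb C/4\pi^2\mathbb Z$. Direct calculation gives, for integers $p,q$,
$$dR=\tfrac12(Z\,dZ'-Z'\,dZ),\tag{8}$$
$$R(Z+2\pi\mathrm ip,\,Z'+2\pi\mathrm iq)=R(Z,Z')+\pi\mathrm i(pZ'-qZ)+2\pi^2pq.\tag{9}$$

For a signed collection of Ptolemy arrays, let $\mathcal R$ be the signed sum of all $R(Z_s,Z'_s)$. At a Ptolemy point, (4) and $\sum\epsilon_\tau=0$ give
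$$\widehat W(x)=\mathcal R(x)+\tfrac12\sum_iu_i\cdot v_i.\tag{10}$$

Let $C_*(G)$ be the acyclic complex of tuples of elements of $G$. We use the cocycle formula of [GTZ, §1.1]:

> **(GTZ)** Suppose a 3-cycle in $C_*(G)_G$ is a signed sum of generic quadruples. Form their arrays from the principal logarithms of their minors. Then $\hat c$ of its homology class equals $\mathcal R$ modulo $4\pi^2$.

**Lemma 7.** Consider a finite signed collection of Ptolemy arrays that includes arrays for the chambers of some components of $L$. Suppose all faces are matched in pairs with opposite orientations, by (1) for faces 0, 1, 3 of those chambers and by equality otherwise.

(a) In a smooth family of such collections, $d\mathcal R=\frac12\sum(u_i\cdot dv_i-v_i\cdot du_i)$, summed over those components.

(b) Adding $2\pi\mathrm i$ times integer arrays that agree on matched faces does not change $\mathcal R$ modulo $4\pi^2$.

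*Proof.* By Lemmas 1 and 2, the signed sum of the forms $Z_s\wedge Z'_s$ is $\sum u_i\wedge v_i$. With (8), this gives (a).

For (b), apply (9) to the integer collection $k$. The linear terms sum to $\pi\mathrm i\sum(u_i\wedge v_i)(k,x)$, which vanishes because $k$ has zero shifts. The signed sum of the $Z_s(k)Z'_s(k)$ is even, by Lemma 1 and the matching of faces. ∎

### 5.3 Capping a boundary torus

We compare the cone on a boundary torus with a chain that fills the torus. The comparison uses a deformation, in the spirit of [KK]. Only the peripheral representation is deformed, so $\bar\rho$ may be rigid.

Fix a component and drop its index. A *datum* consists of shifts $u,(b_\sigma)$ and a homomorphism $\varphi:\pi_1T\to B$ with diagonal part $e^a$. To a triangle of the universal cover $\tilde T$, assign the flag $e^{a'}U$, where $a'$ is the total shift from a base triangle. This assignment is $\varphi$-equivariant.

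Suppose $\varphi$ factors as $\pi_1T\xrightarrow{\iota}\Gamma\xrightarrow{\phi}B$, with $\iota_*[T]=0$ in $H_2(\Gamma)$. Consider the free $\Gamma$-set
$$\Omega=(\Gamma\times_{\pi_1T}\tilde T^{(0)})\sqcup(\Gamma\times\mathbb N).$$
Let $C_*(\Omega)$ be the complex of tuples whose entries lie in distinct orbits. Any cycle can be coned to an unused orbit, so this is a free resolution of $\mathbb Z$.

The torus gives the cycle $T=\sum\epsilon_\tau\partial_2\tau$ in $C_2(\Omega)_\Gamma$. Choose a 3-chain $Y$ with $\partial Y=T$. We arrange that, in each tuple of $Y$, the entries from the first part of $\Omega$ lie in one triangle. To do so, join $T$ by a prism to a copy in the second part of $\Omega$, and fill that copy there. We call $(\Gamma,\iota,\phi,Y)$ a *cap*.

A $\phi$-equivariant map $f:\Omega\to G$ assigns flags to the tetrahedra of $Y$. Together with the flags $e^{a'}U$, it also assigns flags to the chambers, which form the cone on $T$. Only finitely many orbits are involved, and each tetrahedron involves distinct orbits. So genericity of all these tetrahedra is a nonempty Zariski-open condition on $f$.

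For generic $f$, choose logarithms of the minors compatible with (1) and with the other face identifications. Define the *defect*
$$\mathcal D=\mathcal R(\text{cone})-\mathcal R(Y)\in\mathbb C/4\pi^2\mathbb Z.$$
By Lemma 7(b), it is independent of the logarithms. By Lemma 7(a), it is independent of $f$, because the set of generic $f$ is connected. It has three further properties.

**(D1)** If $\phi$ and the shifts vary smoothly, with $\Gamma,\iota,Y$ fixed, then
$$d\mathcal D=\tfrac12(u\cdot dv-v\cdot du)=\tfrac12(w\cdot dw'-w'\cdot dw).$$
Here $w=a(\gamma)$ and $w'=a(\delta)$, for any basis $\gamma,\delta$ as in §2. Indeed, a fixed choice of $f$ on orbit representatives stays generic locally, so Lemma 7(a) applies.

**(D2)** Take two caps of the same datum, with $f$ and $f'$ agreeing on $\tilde T$. If $fY-f'Y'$ maps to zero in $H_3(H)$, the defects agree modulo $\Lambda_H$. This follows from (GTZ), using principal logarithms for all minors not involving the ideal vertex.

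**(D3)** If $\phi$ is trivial and all shifts vanish, then $\mathcal D=0$. Indeed, send the cone point to the identity matrix. The cone minus $fY$ is then a cycle in the acyclic complex $C_*(G)$, and (GTZ) applies.

We now specify *standard caps* for the data occurring in (C).

*Filled torus.* Here $\varphi(\gamma)=\zeta\in J$. Write $\varphi(\delta)=\eta g^\nu$ with $\eta\in J$ and $g\in B$. For $\nu=N$, obtain $g$ by rescaling an upper triangular $N$-th root of $\varphi(\delta)$ to have determinant 1. Put
$$\Gamma=J\times\mathbb Z,\qquad\iota(\gamma)=(\zeta,0),\qquad\iota(\delta)=(\eta,\nu),\qquad\phi(z,l)=zg^l.$$
In $H_2(\Gamma)=\wedge^2\Gamma$ we have $\iota(\gamma)\wedge\iota(\delta)=0$, because $J$ is cyclic of order $\nu$. So $Y$ exists.

After projection to $H$, this cap is homologous, relative to $T$, to the solid torus with meridian $\gamma$. Indeed, both come from chains of the group $\Gamma/J=\mathbb Z$ with the same boundary, and $H_3(\mathbb Z)=0$.

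*Unfilled torus.* Here $\varphi$ takes values in $J\times U$. Put $\Gamma=J\times\Gamma_\infty\subset B$, with $\iota=\varphi$ and $\phi$ the inclusion. Under $H_2(\Gamma)\cong H_2(J\times\mathbb Z)$, the class of $T$ comes from $H_2(J)=0$. So $Y$ exists. After projection to $H$, it is a chain in $\Gamma_\infty$, as in §5.1.

**Lemma 8.** Modulo $\Lambda_H$, the defect of a standard cap is $\frac12w\cdot w'$ for a filled torus and $-\frac12u\cdot v$ for an unfilled torus.

*Proof.* For each $\varepsilon\in[0,1]$, multiplying the $(j,k)$ entry by $\varepsilon^{k-j}$ is an endomorphism of $B$ preserving diagonals. Compose $\phi$ with it and let $\varepsilon$ go from 1 to 0. The shifts are constant, so by (D1) we may assume that $\phi$ is diagonal.

Suppose the torus is filled. Replace $g$ by $ge^{-\varepsilon w'/\nu}$, for $0\le\varepsilon\le1$. Vary the shifts linearly so that $a(\gamma)=w$ and $a(\delta)=(1-\varepsilon)w'$. By (D1), the defect at the end is $\mathcal D-\frac12w\cdot w'$. We show that this final defect lies in $\Lambda_H$.

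At the end, $\varphi(\delta)=1$ and $\varphi(\gamma)\in J$. So there is a second cap, with group $\pi_1T/\langle\delta\rangle\cong\mathbb Z$. In $H$, both caps are homologous to solid tori with trivial holonomy. Their difference is the class of a closed manifold with trivial holonomy, which is zero. By (D2) we may use the second cap.

Now multiply all shifts by $\varepsilon$, put $\phi(\gamma)=e^{\varepsilon w}$, and let $\varepsilon$ go from 1 to 0. Since $a(\delta)=0$ throughout, (D1) shows that the defect is constant. By (D3) it is zero.

Suppose the torus is unfilled. The diagonal homomorphism $\phi$ kills $U$. Deform $\phi(d)$ to the identity through diagonal matrices. This changes neither the datum nor the defect, and $\phi$ now takes values in $J$.

The resulting datum also has a filled standard cap with $\gamma=\lambda$, $\delta=-\mu$ and $g=1$. Both caps have trivial holonomy in $H$, so their difference is a cycle in the acyclic complex $C_*(H)$. By (D2) and the filled case, the defect is $\frac12v\cdot(-u)$. ∎

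### 5.4 Proof of the formula in (C)

The right side of the formula is $K$-invariant. By Proposition 5, we may assume that $x$ is a Ptolemy point. By Lemma 7(b) and (10), we may also assume that its entries with $t_2=0$ are principal logarithms.

Represent the flags at the finite vertices equivariantly by matrices. At each cusp, conjugate so that the flag in a base chamber is $U$. This gives a datum, for which we choose a standard cap $Y_i$. The matrices already chosen define $f$ on the vertices of $\tilde T_i$. In each tuple of $Y_i$, the prescribed entries lie in one generic triple. Hence $f$ extends generically to the remaining orbits.

Let $\Sigma$ be the union of the faces 2. The exterior $M$ is the mapping cylinder of $\bigsqcup T_i\to\Sigma$. The faces 2 cancel in pairs, so $\sum_ifY_i$ is a cycle in $C_*(G)_G$.

In $H$, each $Y_i$ represents the solid torus or the cusp filling that replaces the $i$-th cone, with the same boundary orientation as that cone. Thus this cycle maps to $[\bar\rho]\in H_3(H)$. By (GTZ),
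$$\hat c(\bar\rho)\equiv\sum_i\mathcal R(Y_i)\equiv\mathcal R(x)-\sum_i\mathcal D_i\pmod{\Lambda_H}.$$
Substituting (10) and Lemma 8 gives
$$\hat c(\bar\rho)\equiv\widehat W(x)-\frac12\sum_iu_i\cdot v_i-\frac12\sum_{\rm filled}w_i\cdot w_i'+\frac12\sum_{\rm unfilled}u_i\cdot v_i.$$
This is the stated formula, with $[\bar\rho]$ defined using the conjugations supplied by $x$.

It remains to show that these conjugations do not matter. At an unfilled torus, the admissible conjugating matrices in $G$ form a $B$-bundle over the variety of flags fixed by the peripheral image. This variety is connected. Indeed, the Zariski closure of that image in $H$ is a vector group, and the fixed locus of the additive group on a connected complete variety is connected [Ho].

Move the conjugating matrix along a piecewise smooth path, keeping the shifts fixed. Locally, the construction in Proposition 4 gives a path of Ptolemy points, along which $\mathcal R$ is constant by Lemma 7(a). By the formula just proved, $\hat c([\bar\rho])$ is constant too. This completes the proof of the theorem. ∎

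## 6. An example and a remark

**Lens spaces.** Take a one-crossing diagram of the unknot and the representations $\mu\mapsto e^u$, with $v=0$. By Lemma 7, $\mathcal R$ is constant on the Ptolemy points obtained from the standard invariant flag. By (C) for the trivial representation, this constant is zero.

Fill along $p\mu+q\lambda$ with $p\ne0$, and take $u=2\pi\mathrm i\,k/p$ with $k\in\mathbb Z^N\cap\mathfrak t$. The theorem gives
$$\hat c\equiv-\tfrac12pp'\,u\cdot u=2\pi^2\,\frac{p'}{p}\sum_ck_c^2\pmod{4\pi^2},\qquad qp'\equiv-1\pmod p.$$
This is the familiar quadratic formula for lens spaces.

**Link group representations that do not lift.** By Lemma 6, a $\mathrm{PGL}_N(\mathbb C)$-representation of $\pi_1M$ that does not lift fixes no flag at some cusp. So it cannot be described by invariant flags in $\mathbb C^N$ at the ideal vertices, and it never occurs in the setting of (C). Its composition with the faithful adjoint representation is nevertheless detected by (B), with $N^2-1$ in place of $N$.
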